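\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\RR}{\mathscr R}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathscr M}
\newcommand{\ee}{\mathrm e}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Moment sequences of Bessel type]
{Moment Sequences of Bessel Type: Classification and a Favard Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

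\begin{abstract}
This article classifies the moment sequences that have the sign pattern of
the Bessel moments: every nonzero minor of order $m$ of the Hankel matrix has
sign $(-1)^{m(m-1)/2}$. They play for signed bidiagonal factorizations the
role that Stieltjes moment sequences play for positive ones, and they include
the P\'olya frequency sequences. Such a sequence is uniquely determined by the
moduli $D_N$ of its Hankel determinants and by a nonincreasing sequence that
lists the poles of its Weyl function. Apart from the obvious constraint in
finite rank, these data are free, subject to the single condition
\[
\sum_{k\ge1}\ \max_{2^k\le N<2^{k+1}}D_N^{1/(N(N-1))}<\infty .
\]
The Weyl function is always single-valued, with at most one singular point
that is not a pole.

A Favard theorem follows. For a positive nonincreasing sequence $a_n$, the
recurrence $zP_n=P_{n+1}+b_nP_n-a_n^2P_{n-1}$ has moments of Bessel type for
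some diagonal $b_n$ if and only if $\sum a_n/n<\infty$. The spectrum can then
be prescribed, and it determines the diagonal. In particular, exactly one
such diagonal gives a compact quasinilpotent recurrence operator, and it
corresponds to an entire weight on the unit circle. For systems of mixed type
with the same sign pattern, all entries of the Weyl matrix have the same
singularities. The proofs rest on a maximum principle for the
Desnanot--Jacobi identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The spectral theory of orthogonal polynomials relies on positivity. By the
theorems of Stieltjes and of Gantmacher and Krein, a Hankel matrix is totally
positive precisely when its entries are the moments of a positive measure with
infinite support on the half-line, and this happens precisely when the Jacobi
matrix has a positive bidiagonal factorization
\cite{Chihara,Karlin,Pinkus}. Branquinho, Foulqui\'e-Moreno and Ma\~nas carried
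the resulting Favard theorem over to banded matrices and multiple
orthogonality of mixed type \cite{BFM}.

The Bessel polynomials lie outside this theory. They have no positive measure,
and Krall and Frink found instead a complex weight on the unit circle, built
from an entire function \cite{KrallFrink}. The same holds for the multiple
Bessel polynomials \cite{ABV}, for the systems of Wolfs \cite{Wolfs}, and for
the systems of mixed type recently constructed by Ma\~nas \cite{Manas}, which
are the starting point of this article. The factorizations in \cite{Manas} are
presented as algebraic, and a spectral theory is posed there as an open
problem. One sign rule is recorded: for one row and ordered parameters, the
lower factors have negative subdiagonals and the upper factor has a positive
diagonal.

This rule is a trace of a different kind of total positivity. For ordered
parameters, every finite block of the pure Bessel moment matrix becomes
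totally positive when its columns are read backwards. In the terminology of
Karlin \cite{Karlin} the matrix is sign-reverse regular, or
$\mathrm{RR}_\infty$. The question addressed here is the moment problem for
this property: which sequences have a sign-reverse regular Hankel matrix, and
which recurrences produce them? Totally nonnegative Hankel matrices are
described by the theorem of Stieltjes, and totally nonnegative Toeplitz
matrices by that of Aissen, Schoenberg, Whitney and Edrei \cite{ASW,Edrei}. The
present class contains the latter one, but it is much larger. Particular
sign-regular Hankel kernels and tests for them continue to be studied
\cite{KVZ,GrusslerDamm}, but no classification appears to have been given.

Theorem~\ref{thm:main} gives a complete one. The parameters are the Hankel
determinants and the poles, and the only restriction on growth is a dyadic
summability condition. This contrasts with the situation for positive
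measures, and for arbitrary real sequences, where the Hankel determinants
carry only half of the information \cite{BakanBerg}. Theorem~\ref{thm:favard}
restates the result for recurrences: the off-diagonal coefficients and the
spectrum can be prescribed, and they determine the diagonal.

The closest earlier result is the theorem of Rietsch that finite unitriangular
totally positive Toeplitz matrices are parametrized by their corner minors
\cite{Rietsch2003}; its relation with the Edrei theorem is the subject of
\cite{Rietsch2025}. It concerns other matrices and other minors, and no growth
condition occurs in finite size. Finite tridiagonal matrices with a single
eigenvalue are related to the Bessel polynomials in \cite{DFT}, and existence
and uniqueness for $Y$-systems of finite type are proved in
\cite{HilfikerRunkel}. The method used here is that of elliptic boundary value
problems. With the Bessel signs, the Desnanot--Jacobi identity obeys a maximum
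principle. The Hankel determinants are its Dirichlet data, and the poles
describe its behavior at infinity. Existence comes from Perron's method with
an explicit barrier, and uniqueness from an argument of Phragm\'en--Lindel\"of
type.

Section~\ref{sec:framework} fixes the notation and states the classification.
Section~\ref{sec:existence} contains the maximum principle and the existence
proof. The summability condition is shown to be necessary in
Section~\ref{sec:necessity}, and uniqueness is proved in
Section~\ref{sec:uniqueness}. Section~\ref{sec:favard} treats the Weyl function
and the recurrence operator. Section~\ref{sec:mixed} returns to systems of
mixed type, for which a structure theorem is obtained, though not a
parametrization. Open questions are collected at the end.

\section{Framework and notation}\label{sec:framework}

\subsection{Reverse-regular sequences}

\begin{definition}[Reverse regularity]
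A \emph{signed minor} of order $m$ is a minor of order $m$ multiplied by
$(-1)^{m(m-1)/2}$. A real matrix is \emph{reverse regular} if all its signed
minors are nonnegative, and \emph{strictly} so if they are positive. The set of
sequences $c=(c_n)_{n\ge0}$ with $c_0=1$ and reverse-regular Hankel matrix
$H=[c_{i+j}]_{i,j\ge0}$ is denoted by $\RR$.
\end{definition}

The set $\RR$ is closed under termwise limits. For $c\in\RR$ write
\[
\LL(z^n)\coloneqq c_n,\qquad f(z)\coloneqq\sum_{n\ge0}c_nz^n,\qquad
F(z)\coloneqq\frac1zf\Bigl(\frac1z\Bigr),
\]
and call $F$ the Weyl function. The \emph{array} of $c$ is
\[
\tau_{n,m}\coloneqq(-1)^{m(m-1)/2}\det[c_{n+i+j}]_{i,j=0}^{m-1},\qquad
\tau_{n,0}\coloneqq1,\qquad n,m\in\N_0 .
\]
Set $D_N\coloneqq\tau_{0,N}$, so that $D_0=D_1=1$, and define the \emph{rank}
$R\coloneqq\sup\{N:D_N>0\}$. The Desnanot--Jacobi identity reads
\begin{equation}\label{eq:T}
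\tau_{n,m}^2=\tau_{n-1,m}\tau_{n+1,m}+\tau_{n-1,m+1}\tau_{n+1,m-1},
\qquad n,m\ge1 .
\end{equation}
The points with $n,m\ge1$ are called \emph{interior}, and the four points on
the right of \eqref{eq:T} are the \emph{neighbors} of $(n,m)$. A \emph{row} is
a line $m=\mathrm{const}$, and an \emph{antidiagonal} is a line
$n+m=\mathrm{const}$. Replacing $c_n$ by $\rho^nc_n$ multiplies $\tau_{n,m}$ by
$\rho^{m(n+m-1)}$; this operation is called \emph{scaling}.

The following classical results are used.
\begin{enumerate}[label=\textup{(C\arabic*)},leftmargin=*]
\item\label{C:F} If all minors with consecutive rows and consecutive columns
are positive, then all minors are positive (Fekete, see \cite{Pinkus}).
Reversing the columns gives the same statement for signed minors.
\item\label{C:K} If $R<\infty$, then $F$ is rational of degree $R$ (Kronecker,
see \cite{BakanBerg}).
\item\label{C:H} Let $G_m=\limsup_n|\tau_{n,m}|^{1/n}$, with $G_1<\infty$. If
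$G_{m-1}>0$, then $G_m/G_{m-1}$ is the least $\rho\ge0$ such that $F$ is
meromorphic in $|z|>\rho$ with at most $m-1$ poles there \cite{Hadamard}.
\item\label{C:GV} A minor of $[\binom ij]$ with rows $i_1<\dots<i_m$ and
columns $j_1<\dots<j_m$ is a nonnegative integer, and it is positive if
$j_k\le i_k$ for all $k$ \cite{GesselViennot}.
\item\label{C:ASW} A polynomial whose coefficients form a totally nonnegative
Toeplitz matrix has only real nonpositive zeros \cite{ASW}.
\end{enumerate}

\begin{remark}[Signed bidiagonal factorizations]
Let $h_n^{(k)}$ be the quotient of the Hankel determinants of orders $n+1$ and
$n$ of $(c_{k+j})_{j\ge0}$. When these numbers are finite and nonzero, the monic
recurrence matrix of the Christoffel transform $z^k\LL$ factors as $LU$. The
unit lower factor has subdiagonal $h_{n+1}^{(k)}/h_n^{(k+1)}$, and the upper
factor has diagonal $h_n^{(k+1)}/h_n^{(k)}$. By \ref{C:F}, the matrix $H$ is
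strictly reverse regular if and only if, for every $k$, the former entries are
negative and the latter are positive. These are the signs found in
\cite{Manas}.
\end{remark}

\subsection{Translations and growth rates}

For $t\ge0$, the \emph{translate} $c^t$ is defined by
$c^t_n\coloneqq\LL((z+t)^n)$. Its Weyl function is $F(z-t)$, and its array is
denoted by $\tau^t$. Put
\[
\Omega\coloneqq\{(n,m):D_N>0\text{ for some }N\text{ with }m\le N\le n+m\}.
\]
A nonnegative sequence is called log-concave if
$x_j\ge x_i^\theta x_k^{1-\theta}$ whenever $j=\theta i+(1-\theta)k$ and
$0<\theta<1$.

\begin{lemma}[Basic properties]\label{lem:basic}
Let $c\in\RR$ and $t>0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The array $\tau$ vanishes outside $\Omega$.
\item The translate $c^t$ belongs to $\RR$ and has the same determinants
$D_N$. Moreover, $\tau^t\ge\tau$, $\tau^t>0$ on $\Omega$, and
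$\liminf_n(\tau^t_{n,m})^{1/n}\ge t^m$ for $m\le R$.
\item The array $\tau$ is log-concave on every row and every antidiagonal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(n,m)\notin\Omega$. Let $K$ be the largest index below $m$ with
$D_K\ne0$, and let $P$ be the monic orthogonal polynomial of degree $K$. If
$\LL(z^sP)\ne0$ for some $s$, let $N-1\ge K$ be the first such $s$. In the basis
$1,\dots,z^{K-1},P,zP,\dots,z^{N-K-1}P$, the form $\LL(uv)$ is block diagonal.
The first block is nonsingular, and the second is antitriangular with nonzero
antidiagonal. Hence $D_N\ne0$, which forces $N>n+m$. Therefore $\LL(z^sP)=0$ for
all $s<n+m$, and the columns of the determinant $\tau_{n,m}$ are dependent.

(ii) The Hankel matrix of $c^t$ is $\Pi H\Pi^{\mathsf T}$, where
$\Pi=[\binom ijt^{i-j}]$ is lower unitriangular and totally nonnegative. The
Cauchy--Binet formula shows that $c^t\in\RR$ and that the $D_N$ are unchanged.
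It also gives
\[
\tau^t_{n,m}=\sum_I\det\Pi[n,\dots,n+m-1\mid I]\;H_I ,
\]
where $I$ runs over the $m$-subsets of $\{0,\dots,n+m-1\}$ and $H_I$ is the
signed minor of $H$ with rows $I$ and columns $0,\dots,m-1$. One term equals
$\tau_{n,m}$. If $D_N>0$ and $N\ge m$, then $H_I>0$ for some
$I\subset\{0,\dots,N-1\}$. By \ref{C:GV}, when $n+m\ge N$ the coefficient of
this $H_I$ is at least $t^{nm+e}$, with $e$ independent of $n$.

(iii) The set $\Omega$ meets each row and each antidiagonal in an interval, and
it is the support of $\tau^t$. By \eqref{eq:T}, the array $\tau^t$ is log-concave
on these lines. Let $t\to0$.
\end{proof}

Since $\tau_{n+m,0}=1$, log-concavity on the antidiagonals gives
\begin{equation}\label{eq:sandwich}
D_{n+m}^{m/(n+m)}\le\tau_{n,m}\le\tau_{n+m-k,k}^{m/k},\qquad1\le k\le m .
\end{equation}
In particular, $\tau_{n,m}\le c_{n+m-1}^m\le c_1^{m(n+m-1)}$. By
\eqref{eq:sandwich} and \ref{C:F}, the matrix $H$ is strictly reverse regular if
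and only if all $D_N$ are positive. Log-concavity on the rows shows that
\begin{equation}\label{eq:G}
G_m=\lim_{n\to\infty}\tau_{n,m}^{1/n}\quad\text{exists},\qquad
\tau_{n+1,m}\ge G_m\tau_{n,m}.
\end{equation}
The sequence $(G_m)$ inherits log-concavity from the antidiagonals. Hence there
is a unique sequence $\beta$ with
\[
G_m=\beta_1\cdots\beta_m,\qquad\beta_1\ge\beta_2\ge\dots\ge0 .
\]
Put $\beta_\infty\coloneqq\lim\beta_m$. The pair $(D,\beta)$ is called the
\emph{data} of $c$. The function $f$ is entire if and only if $\beta_1=0$.

\subsection{The classification}

Let $I_k\coloneqq\{N\in\N:2^k\le N<2^{k+1}\}$. For a nonnegative sequence $D$ with
$D_0=D_1=1$, set
\[
\varepsilon_N\coloneqq D_N^{1/(N(N-1))}\quad(N\ge2),\qquad
E_k\coloneqq\max_{N\in I_k}\varepsilon_N,\qquad S(D)\coloneqq\sum_{k\ge1}E_k .
\]

\begin{definition}[Admissible data]
A pair $(D,\beta)$ is \emph{admissible} if $D_0=D_1=1$, $D_N\ge0$ for all $N$,
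$S(D)<\infty$, $\beta_1\ge\beta_2\ge\dots\ge0$, and $\beta_m=0$ for
$m>\sup\{N:D_N>0\}$.
\end{definition}

The last requirement is void when infinitely many $D_N$ are positive. The letter
$C$ denotes absolute constants, and $C_0\coloneqq2\ee^4$.

\begin{theorem}[Classification]\label{thm:main}
The map $c\mapsto(D,\beta)$ is a bijection from $\RR$ onto the set of admissible
pairs. Moreover,
\begin{equation}\label{eq:c1}
\max\{\beta_1,\ C^{-1}S(D)\}\le c_1\le\beta_1+C\,S(D).
\end{equation}
In particular, $c\mapsto D$ is a bijection from the members of $\RR$ with entire
$f$ onto the nonnegative sequences with $D_0=D_1=1$ and $S(D)<\infty$.
\end{theorem}

The proof is completed in Section~\ref{sec:uniqueness}.

\begin{example}
Every P\'olya frequency sequence with $c_0=1$ belongs to $\RR$, because reversing
the columns of a block of $H$ gives a block of the Toeplitz matrix. Thus a
function $\ee^{\gamma z}\prod_j(1+x_jz)$, with $\gamma,x_j\ge0$ and
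$\sum x_j<\infty$, is determined by its Hankel determinants. The functions
$1+z+z^2$ and $(\ee^z-1)/z$ have nonreal zeros, and they also come from $\RR$. The
second one generates Bessel moments and is covered by
Proposition~\ref{prop:bessel}.
\end{example}

\section{The maximum principle and existence}\label{sec:existence}

\subsection{Subsolutions and supersolutions}

For $u:\N_0^2\to[0,\infty)$ and an interior point $(n,m)$, put
\[
(\Phi u)_{n,m}\coloneqq\bigl(u_{n-1,m}u_{n+1,m}+u_{n-1,m+1}u_{n+1,m-1}\bigr)^{1/2}.
\]
The array $u$ is a \emph{subsolution} if $u\le\Phi u$, and a \emph{supersolution}
if $u\ge\Phi u$, at all interior points. The map $\Phi$ is monotone and
homogeneous of degree one. Hence the maximum of two subsolutions is a
subsolution, and positive multiples of supersolutions are supersolutions. A
positive supersolution is log-concave on the antidiagonals.

\begin{lemma}[Maximum principle]\label{lem:max}
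Let $u$ be a subsolution, $v$ a supersolution, and $E$ a finite set of interior
points. Assume that $u\le v$ at all neighbors of points of $E$ that lie outside
$E$, and that $v>0$ at all points of $E$ where $u>0$. Then $u\le v$ on $E$.
\end{lemma}

\begin{proof}
Otherwise the maximum $\theta$ of $u/v$ over $E\cap\{u>0\}$ exceeds $1$. Choose a
point $(n,m)$ where it is attained, with $n$ minimal. At all four neighbors
$u\le\theta v$. At the two neighbors with first coordinate $n-1$, either $u=0$ or
$u<\theta v$. Each product in $(\Phi u)_{n,m}^2$ contains one of these two values,
and at least one product is positive. Therefore
$u_{n,m}\le(\Phi u)_{n,m}<\theta(\Phi v)_{n,m}\le\theta v_{n,m}$, a contradiction.
\end{proof}

\subsection{Barriers}

For positive numbers $\alpha_1,\alpha_2,\dots$ define
\[
\Delta_N\coloneqq\prod_{j=1}^{N-1}\alpha_j^{2(N-j)},\qquad
A_k\coloneqq\max_{m\in I_k}\alpha_m,\qquad A\coloneqq\sum_{k\ge0}A_k .
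\]
Then $\Delta_0=\Delta_1=1$ and $\Delta_{m+1}\Delta_{m-1}=\alpha_m^2\Delta_m^2$.

\begin{lemma}[Regular majorants]\label{lem:majorant}
If $S(D)<s$, there is a positive sequence $\alpha$ with $\Delta\ge D$ and
$A\le60s$.
\end{lemma}

\begin{proof}
Increase $E_1$ so that $\sum E_k=s$, and set
\[
\alpha_m\coloneqq15\sum_{k\ge1}E_k\min\{m/2^k,\ 2^k/m\}.
\]
For $m\in I_l$ the minimum is at most $2^{l+1-k}$ if $l<k$, and at most $2^{k-l}$
if $l\ge k$. Summing over $l$ gives $A\le60s$. If $N\in I_k$ and $j<N$, then
$\alpha_j\ge15E_kj/(2N)$. The number $\Delta_N^{1/(N(N-1))}$ is a geometric mean of
$\alpha_1,\dots,\alpha_{N-1}$ with weights at most $2/N$, and
$\sum_{j<N}\log(N/j)\le N$. It is therefore at least
$\frac{15}2\ee^{-2}E_k\ge E_k$.
\end{proof}

\begin{lemma}[The barrier]\label{lem:barrier}
Let $A<\infty$, $\delta\ge C_0A$ and $\beta_1\ge\beta_2\ge\dots\ge0$. There is a
positive supersolution $v$ with $v_{n,0}=1$ and
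\[
\Delta_m(\beta_1\cdots\beta_m)^n\le v_{n,m}\le
\ee^{4m^2}\Delta_m\prod_{j=1}^m\bigl((\beta_j+\delta)\ee^{2C_0A/\delta}\bigr)^n .
\]
\end{lemma}

\begin{proof}
Put $d_k\coloneqq C_0A_k/\delta\le1$ and $\omega_j\coloneqq2^{1-k}d_k$ for
$j\in I_k$. Then $\sum_j\omega_j=2C_0A/\delta$. Define
\[
r_m\coloneqq(\beta_m+\delta)\exp\Bigl(\sum_{j\ge m}\omega_j\Bigr),\qquad
g(n,m)\coloneqq\sum_{k\ge0}2^k\,\psi(nd_k,\,m-2^{k-1}),
\]
where $\psi(s,x)\coloneqq x\ee^{-s/x}$ for $x>0$ and $\psi(s,x)\coloneqq0$ for
$x\le0$. The function $\psi$ is convex on $[0,\infty)\times\mathbb R$, because
\[
\psi(s,x)=\sup_{0\le y\le1}\bigl(-ys+x(y-y\log y)\bigr).
\]
Thus $g$ is convex and $0\le g\le4m^2$. Set
\[
v_{n,m}\coloneqq\Delta_m(r_1\cdots r_m)^n\exp\bigl(4m^2-g(n,m)\bigr).
\]
The stated bounds hold, and it remains to check that $v\ge\Phi v$.

Let $n\ge1$, $m\in I_k$, and $y\coloneqq d_k^2\ee^{-n\omega_m}\le1$. The number
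$x=m-2^{k-1}$ lies between $2^{k-1}$ and $3\cdot2^{k-1}$. Keeping only the $k$-th
term of $g$, the second difference of $g$ along the row is at least
\[
2^kx\,\ee^{-nd_k/x}\bigl(2\cosh(d_k/x)-2\bigr)\ge\frac{2^k}x\,d_k^2\,\ee^{-nd_k/x}
\ge\frac{2y}3 .
\]
Hence $v_{n-1,m}v_{n+1,m}/v_{n,m}^2\le\ee^{-2y/3}\le1-y/3$. Along the antidiagonal,
use the convexity of $g$, together with $r_{m+1}/r_m\le\ee^{-\omega_m}$ and
$\alpha_m/r_{m+1}\le A_k/\delta=d_k/C_0$. This gives
\[
\frac{v_{n-1,m+1}v_{n+1,m-1}}{v_{n,m}^2}\le
\ee^8\Bigl(\frac{\alpha_m}{r_{m+1}}\Bigr)^2\Bigl(\frac{r_{m+1}}{r_m}\Bigr)^{n+1}
\le\frac y4 .
\]
The two quotients add up to less than one.
\end{proof}

\subsection{Existence}

\begin{proposition}[Realization of admissible data]\label{prop:existence}
Every admissible pair $(D,\beta)$ is the data of some $c\in\RR$. If $\beta=0$,
this sequence can be chosen with $c_1\le C\,S(D)$.
\end{proposition}

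\begin{proof}
Write $B_m\coloneqq\beta_1\cdots\beta_m$, and assume first that all $D_N$ are
positive. Define $u^0_{n,0}\coloneqq1$ and
\[
u^0_{n,m}\coloneqq\max\bigl\{D_mB_m^n,\ D_{n+m}^{m/(n+m)}\bigr\},\qquad m\ge1 .
\]
The first array in the maximum is geometric on the rows, and the second is
geometric on the antidiagonals. Thus $u^0$ is a positive subsolution, with
$u^0_{0,m}=D_m$. Let $u^{k+1}\coloneqq\Phi u^k$ at interior points, keeping the
boundary values fixed. The sequence $u^k$ is nondecreasing.

Let $v$ be a barrier from Lemma~\ref{lem:barrier}, and suppose that
$K\Delta\ge D$ for a constant $K\ge1$. The lower bound for $v$ and its
log-concavity on the antidiagonals give $u^0\le Kv$. By induction, $u^k\le Kv$ for
all $k$. Such barriers exist by Lemma~\ref{lem:majorant}. Hence $u^k$ converges to
a positive solution $\tau$ of \eqref{eq:T}, which lies below every such $Kv$. Put
$c_n\coloneqq\tau_{n,1}$. Since \eqref{eq:T} determines each row from the two
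preceding ones, $\tau$ is the array of $c$. By \ref{C:F}, $c\in\RR$.

From $\tau\ge u^0$ one gets $G_m\ge B_m$. For the opposite inequality let
$\eta>0$ be small. Replace a finite initial segment of $D_2,D_3,\dots$ by zeros,
so that the new sequence $D'$ has $S(D')<\eta$. Lemma~\ref{lem:majorant} gives
$\Delta\ge D'$ with $A\le60\eta$, and then $K\Delta\ge D$ for some $K\ge1$. The
barrier with $\delta=\sqrt\eta$ yields
\[
G_m\le\prod_{j=1}^m(\beta_j+\sqrt\eta)\,\ee^{120C_0\sqrt\eta}.
\]
Letting $\eta\to0$ gives $G_m=B_m$. If $\beta=0$, take $s>S(D)$, $K=1$ and
$\delta=60C_0s$. Then $c_1\le v_{1,1}\le60\ee^6C_0s$.

In the general case apply this construction to
$D^\eta_N\coloneqq\max\{D_N,(\eta/N)^{N(N-1)}\}$, $N\ge2$, for which
$S(D^\eta)\le S(D)+\eta$. The construction is monotone in $D$. As $\eta\downarrow0$
the resulting arrays decrease to the array $\tau$ of some $c\in\RR$, with
determinants $D_N$ and with $G_m\le B_m$. If $B_m>0$, there is $N\ge m$ with
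$D_N>0$. By \eqref{eq:sandwich} and \eqref{eq:G}, all the approximating arrays are
at least $D_N^{m/N}B_m^{n-N+m}$ at $(n,m)$ for $n\ge N-m$. Hence $G_m=B_m$. The
bound for $c_1$ passes to the limit.
\end{proof}

\section{Necessity of the summability condition}\label{sec:necessity}

The idea is that each new dyadic scale forces a translation of the solution
built from the preceding scales, and translations add up.

\begin{proposition}[Lower bound for the first moment]\label{prop:necessity}
Every $c\in\RR$ satisfies $S(D)\le8C_0^2\,c_1$.
\end{proposition}

\begin{proof}
For $K\ge1$, Proposition~\ref{prop:existence} gives $p^{[K]}\in\RR$ with
determinants $D_1,\dots,D_K,0,0,\dots$ and with $\beta=0$. By \ref{C:K}, its Weyl
function is rational of degree at most $K$, and the only pole is the origin. Thus
$p^{[K]}_j=0$ for $j\ge K$, and its array vanishes when $m\ge1$ and $n+m>K$.

\smallskip\noindent\emph{Step 1. If $\gamma>0$ and $j\varepsilon_j\le\gamma$ for
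$2\le j\le K$, then $p^{[K]}_j\le(2\gamma)^j/j!$ for all $j$.}
The array of $\ee^{2\gamma z}$ is given by the hook formula \cite{Macdonald}:
\[
v_{n,m}=(2\gamma)^{m(n+m-1)}\prod_{i=0}^{m-1}\frac{i!}{(n+m-1+i)!}.
\]
It is positive, and $v_{0,m}\ge(\gamma/m)^{m(m-1)}\ge D_m$ for $1\le m\le K$. Apply
Lemma~\ref{lem:max} on the interior points with $n+m\le K$.

\smallskip\noindent\emph{Step 2.} Call $N\ge2$ a \emph{record} if
$\varepsilon_N>0$ and $j\varepsilon_j\le N\varepsilon_N$ for $2\le j\le N$. Let $N$
be a record and $1\le K\le N/2$. Let $\tilde c\in\RR$ have the determinants
$D_1,\dots,D_N$, the later ones being arbitrary. The claim is that
\begin{equation}\label{eq:step}
\tilde c_1\ge p^{[K]}_1+C_0^{-2}\varepsilon_N .
\end{equation}
Let $u$ be the array of the translate of $p^{[K]}$ by $t=C_0^{-2}\varepsilon_N$, and
let $\tilde\tau$ be the array of $\tilde c$. Put $L=N-1$. For $j<K$ one has
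$L-j\ge L/2$. Step~1 with $\gamma=N\varepsilon_N$ gives
\[
u_{L,1}=\sum_{j<K}\binom Ljt^{L-j}p^{[K]}_j
\le\varepsilon_N^L\,C_0^{-L}\,2^L\ee^{2N}\le\varepsilon_N^L ,
\]
because $2N\le4L$. By \eqref{eq:sandwich}, on the antidiagonal $n+m=N$,
\[
u_{n,m}\le\varepsilon_N^{mL}=D_N^{m/N}\le\tilde\tau_{n,m}.
\]
Also $u\le\tilde\tau$ on the other two sides of the triangle $n+m\le N$.

Suppose that $u_{n,m}>0$ at an interior point of the triangle. By
Lemma~\ref{lem:basic}(i), $D_J>0$ for some $J$ with $m\le J\le n+m$. Row $J$ of
$\tilde\tau$ is positive at $(0,J)$ and at $(N-J,J)$, hence at $(n+m-J,J)$. By
\eqref{eq:sandwich}, $\tilde\tau_{n,m}>0$. Thus Lemma~\ref{lem:max} applies, and
$u_{1,1}\le\tilde\tau_{1,1}$. This is \eqref{eq:step}.

\smallskip\noindent\emph{Step 3.} Let $N_1,\dots,N_l$ be records with
$N_{i+1}\ge2N_i$, and put $N_0=1$. Apply \eqref{eq:step} with $K=N_{i-1}$ and
$N=N_i$, taking $\tilde c=p^{[N_i]}$ for $i<l$ and $\tilde c=c$ for $i=l$. Adding
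the inequalities gives
\begin{equation}\label{eq:records}
\sum_i\varepsilon_{N_i}\le C_0^2c_1 .
\end{equation}
Put $\gamma_0=0$ and $\gamma_k=\max\{j\varepsilon_j:2\le j<2^{k+1}\}$, and let
$\mathcal K=\{k\ge1:\gamma_k>\gamma_{k-1}\}$. For $k\in\mathcal K$ the maximum is
attained at a record $N(k)\in I_k$. Therefore
\[
S(D)\le\sum_{k\ge1}2^{-k}\gamma_k\le2\sum_{k\in\mathcal K}2^{-k}\gamma_k
\le4\sum_{k\in\mathcal K}\varepsilon_{N(k)} .
\]
Finally, apply \eqref{eq:records} to the even and to the odd elements of
$\mathcal K$ separately.
\end{proof}

\section{Comparison and uniqueness}\label{sec:uniqueness}

\begin{theorem}[Comparison principle]\label{thm:comparison}
Let $c,c'\in\RR$. If $D_m\le D'_m$ and
$\beta_1\cdots\beta_m\le\beta'_1\cdots\beta'_m$ for all $m$, then
$\tau_{n,m}\le\tau'_{n,m}$ for all $n,m$.
\end{theorem}

The domain is unbounded, and no growth condition is imposed as $m\to\infty$. Two
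lemmas supply the missing control.

\begin{lemma}[Decay in sectors]\label{lem:sector}
For $c\in\RR$ and $X>0$, one has $\max_{n\le Xm}\tau_{n,m}^{1/m^2}\to0$ as
$m\to\infty$.
\end{lemma}

\begin{proof}
The assertion is invariant under scaling, so assume that $c_1\le1$. Then
$\tau\le1$. Let $\Lambda>0$. Proposition~\ref{prop:necessity} implies
$\varepsilon_m\to0$. Hence there is $K\ge1$ with $D_m\le K\ee^{-\Lambda^2m^2/4}$ for
all $m$. For $N\in\N$, and with $L=n+m$, put
\[
v_{n,m}\coloneqq K\exp\bigl(3N^2-L^2-m^2-\Lambda m(N-L)\bigr).
\]
The second differences of $\log v$ along rows and antidiagonals equal $-2$. Since
$2\ee^{-2}<1$, the array $v$ is a supersolution. On the sides $m=0$ and $L=N$ of
the triangle $L\le N$ one has $v\ge1$. On the side $n=0$,
\[
v_{0,m}\ge K\ee^{N^2-\Lambda mN}\ge K\ee^{-\Lambda^2m^2/4}\ge D_m .
\]
By Lemma~\ref{lem:max}, $\tau\le v$ on the triangle. Choosing $N=2(n+m)$ gives, for
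$n\le Xm$,
\[
\tau_{n,m}\le K\exp\bigl((12(X+1)-\Lambda)\,m(n+m)\bigr).
\]
Since $\Lambda$ is arbitrary, the assertion follows.
\end{proof}

\begin{lemma}[Rows of slow growth]\label{lem:rows}
Let $c\in\RR$ and $\rho>\beta_\infty$. For infinitely many $m$,
\[
\tau_{n,m}\le D_m\rho^{nm}\qquad\text{for all }n\in\N_0 .
\]
\end{lemma}

\begin{proof}
If $R<\infty$, the rows with $m>R$ vanish. Let $R=\infty$, and scale so that
$\rho=1$. Then $G_k<1$ for some $k$. By \eqref{eq:sandwich}, there are $\eta>0$ and
$m_0\ge1$ with
\begin{equation}\label{eq:apriori}
\tau_{n,m}\le\ee^{-\eta mn},\qquad m\ge m_0 .
\end{equation}
Suppose that the lemma fails. After increasing $m_0$, log-concavity of the rows
gives
\begin{equation}\label{eq:neumann}
\tau_{1,m}>\tau_{0,m}\qquad\text{whenever }m\ge m_0\text{ and }D_m>0 .
\end{equation}
Set $\mu\coloneqq\ee^{-\lambda}$ and $X\coloneqq2\lambda/\eta$, with $\lambda$ so
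large that $X\ge1$ and $6\mu X\le\eta$. Define
\[
w_{n,m}\coloneqq\tau_{n,m}\exp\bigl(\lambda(m-m_0)^2+\mu n^2\bigr),\qquad
\Sigma\coloneqq\{(n,m):m\ge m_0,\ n\le Xm\}.
\]
By \eqref{eq:apriori}, $w\le1$ on the row $m=m_0$ of $\Sigma$. Also $w\le1$ when
$m\ge m_0$ and $Xm<n\le3Xm$, because $\lambda m^2$ and $\mu n^2$ are then both at
most $\eta mn/2$. This second region contains every neighbor, lying outside
$\Sigma$, of a point of $\Sigma$ with $m>m_0$.

By Lemma~\ref{lem:sector}, $w$ tends to zero at infinity in $\Sigma$. Suppose that
$\sup_\Sigma w>1$. The supremum is then attained at a point $(n,m)$ with $m>m_0$.
If $n=0$, then \eqref{eq:neumann} gives $w_{1,m}>w_{0,m}$, which is impossible. If
$n\ge1$, then $w\le w_{n,m}$ at all four neighbors. Dividing \eqref{eq:T} by
$\tau_{n,m}^2$ gives
\[
1\le\ee^{-2\mu}+\ee^{-2\lambda-2\mu}=\ee^{-2\mu}(1+\mu^2)<1 ,
\]
which is impossible as well. Hence $w\le1$ on $\Sigma$, and
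$D_m\le\ee^{-\lambda(m-m_0)^2}$ for $m\ge m_0$. Letting $\lambda\to\infty$ gives
$D_m=0$ for $m>m_0$, contrary to $R=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Fix $t>0$. Let $\sigma$ be the array obtained by translating $c'$ by $t$ and then
scaling by $1+t$. By Lemma~\ref{lem:basic}, $\sigma_{0,m}\ge D_m$, and $\sigma>0$
wherever $\tau>0$. For $1\le m\le R$, the growth rate of row $m$ of $\sigma$ is at
least
\[
(1+t)^m\max\{G_m,t^m\}.
\]
This number is larger than $G_m$. It is also at least $\rho^m$, where
$\rho\coloneqq(1+t)\max\{\beta_\infty,t\}>\beta_\infty$.

Let $m_1$ be one of the indices given by Lemma~\ref{lem:rows}. Then
$\tau\le\sigma$ on the whole row $m_1$. Indeed, this follows from \eqref{eq:G} if
$D_{m_1}>0$, and the row of $\tau$ vanishes if $D_{m_1}=0$. For $1\le m<m_1$ one has
$\tau_{n,m}\le\sigma_{n,m}$ for all large $n$, since the row of $\tau$ either
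vanishes or has a smaller growth rate. Lemma~\ref{lem:max}, applied on long
rectangles, gives $\tau\le\sigma$ for $m\le m_1$. Let $m_1\to\infty$ and then
$t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The data of $c\in\RR$ are admissible by Proposition~\ref{prop:necessity} and
Lemma~\ref{lem:basic}(i). The map is onto by Proposition~\ref{prop:existence}, and
it is injective by Theorem~\ref{thm:comparison}. The lower bounds in \eqref{eq:c1}
are \eqref{eq:G} and Proposition~\ref{prop:necessity}. For the upper bound, let
$c'$ be the translate by $\beta_1$ of the sequence with data $(D,0)$. By
Lemma~\ref{lem:basic}(ii), $G'_m\ge\beta_1^m\ge G_m$ for $m\le R$. Hence
$c_1\le c_1'\le\beta_1+C\,S(D)$.
\end{proof}

\begin{corollary}[Approximation by rational functions]\label{cor:approx}
Let $c\in\RR$ have infinite rank. For each $N$ with $D_N>0$, let $c^{[N]}$ have the
data obtained by replacing $D_m$ and $\beta_m$ by zero for $m>N$. Then $c^{[N]}$
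increases termwise to $c$. In particular, if $f$ is entire, it is a locally uniform
limit of polynomials whose coefficient sequences belong to $\RR$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:comparison}, the arrays increase and are bounded by $\tau$. The
limit has the determinants $D_m$. Its row $m$ lies between those of $c^{[N]}$,
$N\ge m$, and of $c$, so it has growth rate $G_m$. By uniqueness, the limit is $c$.
\end{proof}

\section{The Weyl function and the Favard theorem}\label{sec:favard}

\subsection{Singularities}

\begin{theorem}[Structure of the Weyl function]\label{thm:weyl}
For every $c\in\RR$, the function $F$ extends to a single-valued meromorphic
function on $\overline{\mathbb C}\setminus\{\beta_\infty\}$. Its poles there,
counted with multiplicity, are the numbers $\beta_j>\beta_\infty$.
\end{theorem}

\begin{proof}
By \ref{C:H}, $F$ is meromorphic in $|z|>\beta_\infty$, and its poles $\zeta_j$
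there satisfy $|\zeta_j|=\beta_j$. It is shown first that $\zeta_j>0$. Take $m$ and
$\rho$ with $\beta_m>\rho>\beta_{m+1}$, and put $Q(z)=\prod_{j\le m}(z-\zeta_j)$. For
a polynomial $\pi$, let $\LL_0(\pi)$ be the sum of the residues of $\pi F$ at the
zeros of $Q$. Then $c_n=\LL_0(z^n)+\mathrm O(\rho^n)$, and $\LL_0(uv)$ is a
nondegenerate form on $\mathbb C[z]/(Q)$.

Let $V$ be the $m\times\infty$ matrix whose $k$-th column lists the coefficients of
$z^k$ modulo $Q$, and let $\Gamma_n=[\LL_0(z^{n+i+j})]_{i,j<m}$. Then
$[\LL_0(z^{n+i+k})]_{i<m,\,k\ge0}=\Gamma_nV$ and $\Gamma_n=\Gamma_0Z^n$, where $Z$ is
the companion matrix of $Q$. Since $\rho^n\|Z^{-n}\|\to0$,
\[
\Gamma_n^{-1}[c_{n+i+k}]_{i<m,\,k\ge0}\longrightarrow V
\]
entrywise. Thus the maximal minors of $V$ are limits of quotients of minors of $H$
of order $m$, and so they are nonnegative. These minors are the Schur polynomials
in $\zeta_1,\dots,\zeta_m$. By the Littlewood--Richardson rule and the dual
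Jacobi--Trudi identity \cite{Macdonald}, the Toeplitz matrix of
$\prod_{j\le m}(1+\zeta_jz)$ is totally nonnegative. By \ref{C:ASW},
$\zeta_j=\beta_j$ for $j\le m$. This proves the theorem when $\beta_\infty=0$.

Let $t=\beta_\infty>0$, so that $R=\infty$. Let $\tilde c$ have the data
$(D,(\beta_j-t)_j)$. By the case just proved, the Weyl function of $\tilde c^{\,t}$
is meromorphic off $t$, and its poles there are the numbers $\beta_j>t$. The
sequence $\beta$ attached to $\tilde c^{\,t}$ has limit at most $t$ by \ref{C:H},
and at least $t$ by Lemma~\ref{lem:basic}(ii). By \ref{C:H} again,
$\tilde c^{\,t}$ has the data $(D,\beta)$. Hence $c=\tilde c^{\,t}$.
\end{proof}

\subsection{Recurrence relations}

Let $a_n>0$ for $n\ge1$ and $b_n\in\mathbb R$ for $n\ge0$, and consider
\begin{equation}\label{eq:rec}
zP_n=P_{n+1}+b_nP_n-a_n^2P_{n-1},\qquad P_0=1,\quad P_{-1}=0 .
\end{equation}
These polynomials are orthogonal for a unique functional $\LL$ with $c_0=1$, and
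$D_N=\prod_{j<N}a_j^{2(N-j)}$. Conversely, every real sequence with these $D_N$
arises from a unique $b$ \cite{Chihara}. Let $J$ be the tridiagonal matrix with
$J_{n,n}=b_n$ and $J_{n-1,n}=-J_{n,n-1}=a_n$.

\begin{theorem}[Favard theorem of Bessel type]\label{thm:favard}
Let $a_n>0$ and $\beta_1\ge\beta_2\ge\dots\ge0$ be given.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is a diagonal $b$ for which the moments of \eqref{eq:rec} belong to
$\RR$ and have data $(D,\beta)$ if and only if $S(D)<\infty$. This diagonal is
unique. The condition $\sum a_n/n<\infty$ is sufficient, and it is also necessary
when $a$ is nonincreasing.
\item For this diagonal and every $n\ge0$,
\begin{equation}\label{eq:hilbert}
-C\sum_{j=1}^n\frac{a_{n+1-j}}j\le b_n-\beta_{n+1}\le C\sum_{j\ge1}\frac{a_{n+j}}j .
\end{equation}
\item Let $a$ be nonincreasing, with $\sum a_n/n<\infty$. Then $J-\beta_\infty I$ is
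compact on $\ell^2$, and the spectrum of $J$ is
$\{\beta_1,\beta_2,\dots\}\cup\{\beta_\infty\}$. Every open set containing the
spectrum contains all zeros of $P_n$ for large $n$. The diagonal Pad\'e approximants
of $F$ at infinity converge to $F$ locally uniformly off the spectrum.
\end{enumerate}
\end{theorem}

For $\beta=0$ the function $f$ is entire, and
$\LL(\pi)=\frac1{2\pi\mathrm i}\oint_{|z|=1}\pi(z)f(1/z)\,\mathrm dz/z$. In the
setting of (iii), the operator $J$ is then quasinilpotent and all zeros of $P_n$
tend to the origin. For instance, $a_n=1/\log^2(n+1)$ gives exactly one
orthogonality of this kind with moments in $\RR$, whereas $a_n=1/\log(n+1)$ gives
none.

The proof of (ii) uses the continuous form of the maximum principle.

\begin{lemma}[Comparison for the Toda equation]\label{lem:toda}
Let $u_m,v_m$, $0\le m\le K$, be smooth functions on $[0,\infty)$, with
$u_0=v_0=0$, $u_m(0)=v_m(0)$ and $\limsup_{x\to\infty}(u_m-v_m)/x\le0$. Assume that
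$u_K''\ge0=v_K''$ and that, for $1\le m<K$,
\[
-u_m''\le\ee^{u_{m+1}-2u_m+u_{m-1}},\qquad-v_m''=\ee^{v_{m+1}-2v_m+v_{m-1}} .
\]
Then $u_m\le v_m$ for all $m$. In particular, $u_1'(0)\le v_1'(0)$.
\end{lemma}

\begin{proof}
For $\eta>0$ put $\varphi_m=u_m-v_m-\eta mx$. For $m\ge1$ this function vanishes at
$0$ and tends to $-\infty$. Since $\varphi_K$ is convex, $\varphi_K\le0$. If some
$\varphi_m$ takes a positive value, choose a point $(x,m)$ of global maximum with
$m$ minimal. Then $x>0$, $1\le m<K$, and
$\varphi_{m+1}-2\varphi_m+\varphi_{m-1}<0$ at $x$. The differential inequalities give
$\varphi_m''(x)>0$, a contradiction. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:favard}]
\emph{Proof of \textup{(i)}.} The first two assertions restate
Theorem~\ref{thm:main}. The number $\varepsilon_N$ is a geometric mean of
$a_1,\dots,a_{N-1}$ with weights at most $2/N$. Hence
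$\varepsilon_N\le\frac2N\sum_{j<N}a_j$, and
\begin{equation}\label{eq:amgm}
S(D)\le\sum_{k\ge1}2^{1-k}\sum_{j<2^{k+1}}a_j\le8\sum_{j\ge1}\frac{a_j}j .
\end{equation}
If $a$ is nonincreasing, then $E_k\ge a_{2^k}$, and the converse follows by Cauchy
condensation.

\smallskip\noindent\emph{Proof of \textup{(ii)}.} The coefficient $b_n$ depends
continuously on finitely many moments. By Corollary~\ref{cor:approx}, it is enough
to treat a sequence of finite rank $N\ge n+2$, with $D_1,\dots,D_N>0$ and with the
convention $a_j=0$ for $j\ge N$. Next replace $\beta_j$ by $\beta_j+\eta/j$ for
$j\le N$. As $\eta\downarrow0$, the corresponding sequences decrease to the given
one, again by comparison and uniqueness. It may thus be assumed that
$\beta_1>\dots>\beta_N>0$. By \ref{C:K} and Theorem~\ref{thm:weyl},
$c_k=\sum_{j\le N}w_j\beta_j^k$ with all $w_j\ne0$.

Let $\Theta_m(x)$ be the signed Hankel determinant of order $m$ of the moments
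$\LL(z^k\ee^{xz})$, with $\Theta_0=1$. The Toeplitz matrix of $\ee^{xz}$ is totally
nonnegative. By the Cauchy--Binet formula, $\Theta_m$ is a power series with
nonnegative coefficients and constant term $D_m$. Also $\Theta_{N+1}=0$. For
$1\le m\le N$ and $x\ge0$, the Desnanot--Jacobi identity and the determinant formula
for $P_m$ give
\[
-(\log\Theta_m)''=Y_m\coloneqq\frac{\Theta_{m+1}\Theta_{m-1}}{\Theta_m^2}\ge0,\qquad
(\log\Theta_m)'(0)=b_0+\dots+b_{m-1}.
\]
Put $Y_0\coloneqq0$. Since $\Theta_m$ is an exponential sum whose leading coefficient
is nonzero, $x^{-1}\log\Theta_m\to\beta_1+\dots+\beta_m$.

For the upper bound take $K=N-n$ and
\[
u_m\coloneqq\log\frac{\Theta_{n+m}}{\Theta_n}-m\log\frac{D_{n+1}}{D_n}.
\]
Then $-u_m''=Y_{n+m}-Y_n\le Y_{n+m}$. Let $\hat c\in\RR$ have rank $K$, determinants
$\ee^{u_m(0)}$ for $m\le K$, and poles $\beta_{n+1},\dots,\beta_N$. Its off-diagonal
coefficients are $\hat a_j=a_{n+j}$. Apply Lemma~\ref{lem:toda} with
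$v_m=\log\hat\Theta_m$, formed from $\hat c$. With \eqref{eq:c1} and \eqref{eq:amgm},
it gives
\[
b_n=u_1'(0)\le\hat c_1\le\beta_{n+1}+C\sum_{j\ge1}a_{n+j}/j .
\]
For the lower bound take $K=n+1$ and
\[
u_m\coloneqq\log\frac{\Theta_{n+1-m}}{\Theta_{n+1}}-m\log\frac{D_n}{D_{n+1}}
+m\beta_{n+1}x .
\]
Then $-u_m''\le Y_{n+1-m}$ and $\lim u_m/x\le0$. Let $\hat c$ have rank $K$,
determinants $\ee^{u_m(0)}$ for $m\le K$, and $\hat\beta=0$. Now
$\hat a_j=a_{n+1-j}$ for $j\le n$. The functions $v_m=\log\hat\Theta_m$ are
nondecreasing, so Lemma~\ref{lem:toda} applies again. It gives
\[
\beta_{n+1}-b_n=u_1'(0)\le\hat c_1\le C\sum_{j\le n}a_{n+1-j}/j .
\]

\smallskip\noindent\emph{Proof of \textup{(iii)}.} The hypotheses imply
$a_n\log n\to0$. The right sum in \eqref{eq:hilbert} tends to zero by dominated
convergence. The left sum is at most
$a_{\lceil n/2\rceil}(1+\log n)+\frac2n\sum_{j\le n}a_j$, which also tends to zero.
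Hence $b_n\to\beta_\infty$, and $J-\beta_\infty I$ is compact. The spectrum therefore
consists of $\beta_\infty$ and of poles of the resolvent.

The $(0,0)$ entry of $(z-J)^{-1}$ is $F$. Each basis vector is obtained from the
first one by applying a polynomial in $J$, and likewise for $J^{\mathsf T}$. Thus
every entry of the resolvent has the form $\pi_1F+\pi_2$, with polynomials
$\pi_1,\pi_2$. Off $\beta_\infty$ the resolvent and $F$ have the same set of poles,
and Theorem~\ref{thm:weyl} identifies the spectrum.

Finally, let $J_n$ be the principal truncation of order $n$. Its characteristic
polynomial is $P_n$, and the $(0,0)$ entry of its resolvent is the $n$-th Pad\'e
approximant. Since $J_n\oplus\beta_\infty I\to J$ in norm, the resolvents exist for
large $n$ and converge uniformly on every closed set disjoint from the spectrum.
\end{proof}

\section{Systems of mixed type}\label{sec:mixed}

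A moment matrix of mixed type is a matrix $\MM=[\MM_{k,l}]_{k,l\ge0}$ with
$\MM_{k+q,l}=\MM_{k,l+p}$. It is formed from the $qp$ moment sequences
\[
c^{(j,i)}_{u+v}=\MM_{uq+j-1,\,vp+i-1},\qquad j\in\{1,\dots,q\},\quad
i\in\{1,\dots,p\}.
\]
Their generating functions form the $q\times p$ matrix $W(z)$, and the Weyl matrix
is $z^{-1}W(z^{-1})$. For multi-indices $\boldsymbol n\in\N_0^p$ and
$\boldsymbol m\in\N_0^q$ whose sizes differ by one, the orthogonality equations have
as their matrix the submatrix of $\MM$ with $u<m_j$ and $v<n_i$, or its transpose. As
in \cite{Manas}, the pair is strongly normal if the solution is unique up to a factor
and all its components attain the allowed degrees.

\begin{theorem}[Structure of reverse-regular systems]\label{thm:mixed}
Let $\MM$ be a strictly reverse-regular moment matrix of mixed type.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The normalized sequences $c^{(j,i)}/c^{(j,i)}_0$ belong to $\RR$ and all have
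the same $\beta$. Hence the Weyl matrix is single-valued and meromorphic off
$\beta_\infty$, and the poles of every entry there are the numbers
$\beta_k>\beta_\infty$. The matrix $\MM$ is determined by $\beta$ and by the Hankel
determinants of the sequences $c^{(j,i)}$.
\item If one entry of $W$ is entire, then all are, and $W$ has rank $\min\{p,q\}$ at
all but finitely many points of the unit circle.
\item Every pair of multi-indices whose sizes differ by one is strongly normal.
\end{enumerate}
\end{theorem}

\begin{proof}
The Hankel matrix of $c^{(j,i)}$ is a submatrix of $\MM$, so it is strictly reverse
regular. Fix $j$ and $m$. Let $U=\{j-1+uq:0\le u<m\}$, and for an $m$-set $V$ of
columns put
\[
\varrho(V)\coloneqq\frac{\det\MM[U+q\mid V]}{\det\MM[U\mid V]} .
\]
Suppose that $V'$ arises from $V$ by replacing an element $l$ by $l+1\notin V$. Apply
the Desnanot--Jacobi identity to the submatrix with rows $U\cup(U+q)$ and columns
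$V\cup V'$, deleting the first and last rows and the columns $l$ and $l+1$. Minors of
orders $m+1$ and $m-1$ have opposite signs, and therefore $\varrho(V')<\varrho(V)$.

Let $V_l=\{l+vp:0\le v<m\}$. Moving the elements one at a time, starting with the
largest, shows that $\varrho(V_l)$ decreases with $l$. For $l=np+i-1$ it equals
$\tau_{n+1,m}/\tau_{n,m}$ for the sequence $c^{(j,i)}$, and this quotient tends to
$G_m$. Thus $G_m$ does not depend on $i$. By transposition it does not depend on $j$.
The rest of (i) follows from Theorems~\ref{thm:main} and~\ref{thm:weyl}.

An entry of $W$ is entire if and only if $\beta_1=0$. The maximal minors of $W(0)$ are
minors of $\MM$, so they are nonzero, and (ii) follows. In (iii) all maximal minors of
the linear system are nonzero. Its kernel is therefore spanned by one vector with no
zero coordinate.
\end{proof}

For all $p$ and $q$, Theorem~\ref{thm:main} supplies such systems with entire weights
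and with a whole sequence of free parameters. Take any positive $D$ with $S(D)<\infty$,
let $c$ have the data $(D,0)$, and set $\MM_{k,l}=c_{pk+ql}$. The pure Bessel systems
of \cite{Manas}, those without Gamma factors in the numerator, give explicit examples.

\begin{proposition}[The pure Bessel systems]\label{prop:bessel}
Let $\kappa_1<\dots<\kappa_p<\kappa_1+1$, $b_1>\dots>b_q$ and $\kappa_1+b_q>-1$. Then the
moment matrix formed from
\[
c^{(j,i)}_n=\prod_{h=1}^q\frac1{\Gamma(n+1+\kappa_i+b_h+\delta_{j,h})}
\]
is strictly reverse regular.
\end{proposition}

\begin{proof}
Put $t_{vp+i-1}=v+1+\kappa_i$, which is an increasing sequence, and
$y_{uq+j-1}=b_j+u$. All sums $t_l+y_k$ are positive. Let
$\mathscr N_{k,l}=\prod_{h=0}^k(t_l+y_h)^{-1}$. Consider a submatrix of $\mathscr N$ of
order $m$ with consecutive rows, and divide each column by its last entry. The rows
become the values at the points $t_l$ of monic polynomials of degrees $m-1,\dots,0$.
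The signed minor is thus a positive multiple of a Vandermonde determinant. By
\ref{C:F}, $\mathscr N$ is strictly reverse regular.

Multiplying column $l$ of $\MM$ by $\prod_h\Gamma(t_l+b_h)>0$ turns the entry in row
$uq+j-1$ into $1/\bigl((t_l+b_j+u)\prod_h(t_l+b_h)_u\bigr)$. By the identity
\[
\frac1{t+b_j}=\sum_{s=1}^j\frac{\prod_{h<s}(b_h-b_j)}{\prod_{h\le s}(t+b_h)},
\]
used with $t=t_l+u$, the resulting matrix is $\mathscr N$ multiplied on the left by a
block diagonal matrix with blocks $[\prod_{h<s}(b_h-b_j)]_{j,s}$. Up to a positive
diagonal factor, each block is the lower triangular factor of a Vandermonde matrix
with increasing positive nodes $x-b_j$, for $x$ large. It is therefore invertible and
totally nonnegative \cite{Pinkus}. The Cauchy--Binet formula completes the proof.
\end{proof}

\section{Conclusions and outlook}

The sign pattern of the Bessel moments defines a moment problem, and this article
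solves it in the scalar case. The solutions are parametrized by their Hankel
determinants and their poles, and the dyadic condition $S(D)<\infty$ is the exact
condition for solvability. The features known from the Bessel polynomials are
consequences of this pattern. The Weyl function is always single-valued. For
nonincreasing off-diagonal coefficients and an entire weight, the recurrence operator
is compact and quasinilpotent, and the zeros shrink to the origin.

The following problems are not settled here.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item Parametrize the reverse-regular moment matrices of mixed type when $pq>1$.
Theorem~\ref{thm:mixed} gives data that determine them, but not the relations among
these data. For these matrices the left side of the Desnanot--Jacobi identity is no
longer a square, and Lemma~\ref{lem:max} does not apply.
\item Find the positivity, if there is one, behind the systems of \cite{Manas} with
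Gamma factors in the numerator. The numerical example given there has bidiagonal
entries of both signs.
\item Classify the functions $g$ for which $g(x+y)$ is reverse regular on $x,y>0$.
Lemma~\ref{lem:toda} is a finite version of the comparison principle that is needed.
\item Decide whether, for slowly varying $a_n$, the difference $b_n-\beta_{n+1}$ is
asymptotic to a discrete Hilbert transform of $a$, as \eqref{eq:hilbert} suggests.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ASW} M. Aissen, I. J. Schoenberg and A. M. Whitney, \emph{On the generating
functions of totally positive sequences I}, J. Analyse Math. \textbf{2} (1952) 93--103.

\bibitem{ABV} A. I. Aptekarev, A. Branquinho and W. Van Assche, \emph{Multiple
orthogonal polynomials for classical weights}, Trans. Amer. Math. Soc. \textbf{355}
(2003) 3887--3914.

\bibitem{BakanBerg} A. Bakan and C. Berg, \emph{Solvability of the Hankel determinant
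problem for real sequences}, arXiv:1605.01196.

\bibitem{BFM} A. Branquinho, A. Foulqui\'e-Moreno and M. Ma\~nas, \emph{Spectral theory
for bounded banded matrices with positive bidiagonal factorization and mixed multiple
orthogonal polynomials}, Adv. Math. \textbf{434} (2023) 109313.

\bibitem{Chihara} T. S. Chihara, \emph{An Introduction to Orthogonal Polynomials},
Gordon and Breach, 1978.

\bibitem{DFT} A. Dyachenko, C. M. da Fonseca and M. Tyaglov, \emph{$a$-potent Schwarz
matrices and Bessel-like Jacobi polynomials}, arXiv:2406.11032.

\bibitem{Edrei} A. Edrei, \emph{On the generating functions of totally positive
sequences II}, J. Analyse Math. \textbf{2} (1952) 104--109.

\bibitem{GesselViennot} I. Gessel and G. Viennot, \emph{Binomial determinants, paths,
and hook length formulae}, Adv. Math. \textbf{58} (1985) 300--321.

\bibitem{GrusslerDamm} C. Grussler and T. Damm, \emph{Efficient $k$-sign consistency
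verification of Hankel matrices via Schur polynomials}, arXiv:2602.08122.

\bibitem{Hadamard} J. Hadamard, \emph{Essai sur l'\'etude des fonctions donn\'ees par
leur d\'eveloppement de Taylor}, J. Math. Pures Appl. (4) \textbf{8} (1892) 101--186.

\bibitem{HilfikerRunkel} L. Hilfiker and I. Runkel, \emph{Existence and uniqueness of
solutions to Y-systems and TBA equations}, arXiv:1708.00001.

\bibitem{Karlin} S. Karlin, \emph{Total Positivity, Vol. I}, Stanford University Press,
1968.

\bibitem{KVZ} D. Karp, A. Vishnyakova and Y. Zhang, \emph{Unimodality preservation by
ratios of functional series and integral transforms}, arXiv:2408.01755.

\bibitem{KrallFrink} H. L. Krall and O. Frink, \emph{A new class of orthogonal
polynomials: the Bessel polynomials}, Trans. Amer. Math. Soc. \textbf{65} (1949)
100--115.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials},
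2nd ed., Oxford University Press, 1995.

\bibitem{Manas} M. Ma\~nas, \emph{Bessel multiple orthogonal polynomials of mixed type},
arXiv preprint, August 2026.

\bibitem{Pinkus} A. Pinkus, \emph{Totally Positive Matrices}, Cambridge University
Press, 2010.

\bibitem{Rietsch2003} K. Rietsch, \emph{Totally positive Toeplitz matrices and quantum
cohomology of partial flag varieties}, J. Amer. Math. Soc. \textbf{16} (2003) 363--392.

\bibitem{Rietsch2025} K. Rietsch, \emph{Totally positive Toeplitz matrices: classical
and modern}, arXiv:2509.25163.

\bibitem{Wolfs} T. Wolfs, \emph{Applications of multiple orthogonal polynomials with
hypergeometric moment generating functions}, Adv. in Appl. Math. \textbf{158} (2024)
102709.

\end{thebibliography}

\end{document}
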